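\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AC}{{\rm AC\,}}
\newcommand{\BUC}{{\rm BUC\,}}
\newcommand{\Lip}{{\rm Lip\,}}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ol}{\overline}

\begin{document}

\title[A fixed point proof of the optimal rate]
{The optimal rate in periodic homogenization of convex Hamilton-Jacobi
equations: a fixed point proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H=H(y,p)$ be continuous, $\Z^n$-periodic in $y$, and convex and coercive
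in $p$, and let $g$ be bounded and Lipschitz. We compare the viscosity solution
of
\[
{\rm (C)_\ep} \qquad
\begin{cases}
u_t^\ep+H\left(\frac{x}{\ep},Du^\ep\right)=0 \qquad
   &\text{in} \ \R^n \times (0,\infty),\\
u^\ep(x,0)=g(x) \qquad &\text{on} \ \R^n,
\end{cases}
\]
with that of the homogenized problem
\[
{\rm (C)} \qquad
\begin{cases}
u_t+\ol{H}\left(Du\right)=0 \qquad &\text{in} \ \R^n \times (0,\infty),\\
u(x,0)=g(x) \qquad &\text{on} \ \R^n.
\end{cases}
\]
We give a short proof that, in every dimension and with an explicit constant,
\[
|u^\ep(x,t)-u(x,t)|\leq C\ep \quad \text{for all $(x,t)\in\R^n\times[0,\infty)$}.
\]
This estimate contains the main results of Mitake, Tran and Yu. It was first
obtained by Tran and Yu from Burago's curve cutting lemma. Our proof uses
neither that lemma nor any subadditivity or iteration over scales. We follow at
most $n+1$ approximate backward characteristics of correctors, for times given
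by a partition of unity in $p$, and we choose $p$ by Brouwer's fixed point
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let us begin by recalling the periodic homogenization problem. The Hamiltonian
$H\in C(\R^n\times\R^n)$ is subject to the following conditions, where
$\T^n=\R^n/\Z^n$.
\begin{itemize}
\item[(H1)] $H(y+k,p)=H(y,p)$ for all $y,p\in\R^n$ and $k\in\Z^n$.
\item[(H2)] $\min_{y\in\T^n}H(y,p)\to+\infty$ as $|p|\to\infty$.
\item[(H3)] $H(y,\cdot)$ is convex for every $y\in\T^n$.
\end{itemize}
According to Lions, Papanicolaou and Varadhan \cite{LPV} (see also
\cite{Ev,Tran}), for each $p\in\R^n$ there is exactly one number $\ol H(p)$ for
which the cell problem
\[
{\rm (E)}_p \qquad H(y,p+Dv_p)=\ol H(p) \qquad \text{in} \ \T^n
\]
admits a continuous viscosity solution $v_p$, called a corrector. The function
$\ol H$ is continuous, and as $\ep\to0$ the solution $u^\ep$ of (C)$_\ep$ tends
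locally uniformly to the solution $u$ of (C).

We are concerned with the size of $u^\ep-u$. Capuzzo-Dolcetta and Ishii
\cite{CDI} obtained the rate $O(\ep^{1/3})$ without using convexity. Under
(H1)--(H3) and for $g\in\BUC(\R^n)\cap\Lip(\R^n)$, the main theorem of Mitake,
Tran and Yu \cite[Theorem 1.1]{MTY} states that, with $C$ depending only on $H$
and $\|Dg\|_{L^\infty(\R^n)}$,
\begin{itemize}
\item[(i)] $u^\ep\geq u-C\ep$ on $\R^n\times[0,\infty)$;
\item[(ii)] $u^\ep(x,t)\leq u(x,t)+C_p\sqrt{t\ep}+C\ep$ whenever $t>0$, $u$ is
differentiable at $(x,t)$, and $\ol H$ is twice differentiable at $p=Du(x,t)$.
If also $\|g\|_{C^2(\R^n)}<\infty$, then $C_p\sqrt{t\ep}$ may be replaced by
$\widetilde C_p t\ep$.
\end{itemize}
They also proved that $|u^\ep-u|\leq C\ep$ when $n=2$ and $H$ is positively
homogeneous in $p$, and when $n=1$ \cite[Theorems 1.2 and 1.3]{MTY}, and that
the order $\ep$ cannot be improved \cite[Proposition 4.3]{MTY}. Cooperman
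\cite{Co}, using a theorem of Alexander \cite{Al}, came within a logarithm of
this order in all dimensions. Tran and Yu \cite{TY} then removed the logarithm
by adapting Burago's work on periodic metrics \cite{Bu}. Their curve cutting
argument is the simplest earlier proof of the optimal rate that we know, and it
is still the tool used in recent extensions such as \cite{Pa}.

\subsection{Main result}
Put $K=\|Dg\|_{L^\infty(\R^n)}$, $B=\{p\in\R^n\,:\,|p|\leq K\}$,
$M=\max_{\T^n\times B}|H|$, and
\[
C_0=\max\left\{|p|\,:\,H(y,p)\leq M \text{ for some } y\in\T^n\right\},
\qquad C_1=\sqrt n\,C_0.
\]
These constants are determined by $H$ and $K$, and $C_0\geq K$.

\begin{thm}\label{thm:main}
Suppose that {\rm (H1)--(H3)} hold and $g\in\BUC(\R^n)\cap\Lip(\R^n)$. For
every $\ep>0$, the viscosity solutions $u^\ep$ of {\rm (C)$_\ep$} and $u$ of
{\rm (C)} satisfy, for all $(x,t)\in\R^n\times[0,\infty)$,
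\begin{align}
u^\ep(x,t)&\geq u(x,t)-C_1\ep, \label{lower}\\
u^\ep(x,t)&\leq u(x,t)+2(n+1)C_1\ep. \label{upper}
\end{align}
\end{thm}

Inequality \eqref{lower} is (i). Inequality \eqref{upper} gives both parts of
(ii), with $C_p=\widetilde C_p=0$ and with no differentiability assumption.
Theorems 1.2 and 1.3 of \cite{MTY} are special cases as well. Apart from the
explicit constants, Theorem \ref{thm:main} is \cite[Theorem 1.1]{TY}. Our
contribution is the proof of \eqref{upper}.

\subsubsection*{The idea}
A backward characteristic of $v_p$ is a path of least cost, but it is hard to
tell where it ends. If the endpoint depended continuously on $p$, a fixed point
argument would let us aim it. There is no such continuity in general, and even
the correctors cannot be selected continuously \cite[Section 5]{MTY}. However,
each characteristic is continuous in \emph{time}. We therefore take a fine
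partition of unity $\{\lam_j\}$ on $B$ and follow the $j$-th characteristic for
the fraction $\lam_j(p)$ of the available time. The total displacement is then
continuous in $p$. At most $n+1$ characteristics are used at once, and each
contributes an error $O(\ep)$.

\begin{rem}\label{rem:compare}
In \cite{MTY}, the upper bounds come from estimating how fast the mean velocity
of a characteristic approaches $D\ol H(p)$. This is the reason for the
hypotheses in (ii), and for the use of Aubry-Mather theory when $n=2$. In
\cite{TY}, the minimal action is shown to be subadditive and superadditive
under doubling, up to constants. For superadditivity, a minimizer is cut by the
Borsuk-Ulam theorem, the pieces are joined by connectors, and one portion is
sped up to make time for the connectors. Both inequalities are then iterated,
and the limit is identified with the effective Lagrangian. The proof below has
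none of these steps. It takes place at one scale, needs no minimizers and no
bounds on velocities, and uses Brouwer's theorem once.
\end{rem}

\begin{rem}\label{rem:credit}
Several ingredients are borrowed. The proof of \eqref{lower} is a condensed
form of the one in \cite{MTY}. The suggestion to combine several
characteristics appears in \cite[Remark 3]{MTY}, and is carried out there for
Hedlund's example, where the characteristics are explicit. Shifting a piece of
a curve by a lattice vector at bounded cost is a device of \cite{Bu,TY}. Convex
combinations of boundedly many efficient increments occur in \cite{Al,Co}.
Interpolating a multivalued map on a fine triangulation before applying
Brouwer's theorem is Kakutani's scheme \cite{Ka}, and Step 3 below is the usual
proof of the Hartman-Stampacchia lemma \cite{HS}. What we have not seen
elsewhere is the use of the interpolation weights as travel times along
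characteristics.
\end{rem}

\subsection*{Organization of the paper}
Subsection \ref{subsec:settings} collects the classical facts that we use and
reduces the theorem to the case $\ep=1$. Subsection \ref{subsec:proof} contains
the proofs of the lower and the upper bound.

\section{Settings, Reductions and Proof of Theorem \ref{thm:main}}

\subsection{Settings and Reductions}\label{subsec:settings}
We start with the usual gradient bounds. As $g-Mt$ is a subsolution and $g+Mt$
is a supersolution of (C)$_\ep$, the comparison principle gives
$|u^\ep_t|\leq M$. Hence $H(x/\ep,Du^\ep)\leq M$, and so
\begin{equation}\label{lip}
|Du^\ep|\leq C_0.
\end{equation}
For each $p\in B$, fix any corrector $v_p$. Testing (E)$_p$ at a minimum point
of $v_p$ shows that $\ol H(p)\leq M$. Thus $|p+Dv_p|\leq C_0$ and
$|Dv_p|\leq 2C_0$. Since $\T^n$ has diameter $\sqrt n/2$,
\begin{equation}\label{osc}
\max_{\T^n}v_p-\min_{\T^n}v_p\leq C_1.
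\end{equation}
The function
\[
\phi_p(x,t)=p\cdot x+v_p(x)-t\ol H(p)
\]
is a Lipschitz viscosity solution of $w_t+H(x,Dw)=0$, with $|D\phi_p|\leq C_0$.

Replace $H$ by $\max\{H(y,p),|p|^2-A\}$, with $A$ so large that nothing changes
for $|p|\leq C_0$. Then $u^\ep$ and $\phi_p$, $p\in B$, remain solutions, and
$H$ is now superlinear as well as continuous, periodic and convex. Let
$L(y,q)=\sup_{p\in\R^n}\{p\cdot q-H(y,p)\}$. We use the classical optimal
control formula in the following form (see \cite[Section 2.2]{DZ} for merely
continuous $H$). If $w\in\Lip(\R^n\times[0,\infty))$ is a viscosity solution of
$w_t+H(x,Dw)=0$, then for $z\in\R^n$ and $s,\tau\geq0$,
\begin{equation}\label{oc}
w(z,s+\tau)=\inf_{\substack{\eta\in\AC([-\tau,0])\\ \eta(0)=z}}
\left\{w(\eta(-\tau),s)+\int_{-\tau}^0L(\eta,\dot\eta)\,dr\right\},
\end{equation}
where $\AC$ denotes the absolutely continuous curves in $\R^n$.

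Finally, set
\begin{equation}\label{U}
U(x,t)=\inf_{y\in\R^n}\,\max_{p\in B}
\left\{g(y)+p\cdot(x-y)-t\ol H(p)\right\}.
\end{equation}
It is enough to prove \eqref{lower} and \eqref{upper} with $U$ in place of $u$,
because letting $\ep\to0$ in these inequalities shows that $U=u$. We may also
take $\ep=1$. Indeed, $\ep^{-1}u^\ep(\ep x,\ep t)$ solves (C)$_1$ with the datum
$\ep^{-1}g(\ep x)$, which has the same Lipschitz constant $K$, and for this
datum \eqref{U} gives $\ep^{-1}U(\ep x,\ep t)$. Since $U(\cdot,0)=g$, only
$t>0$ needs attention.

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}
From now on $(x,t)\in\R^n\times(0,\infty)$ is fixed, and $u^1$ is the solution
of (C)$_1$.

\begin{proof}[Proof of lower bound \eqref{lower}]
Let $\eta\in\AC([-t,0])$ with $\eta(0)=x$, and write $y=\eta(-t)$. For every
$p\in B$, formula \eqref{oc} for $\phi_p$ and \eqref{osc} give
\[
\int_{-t}^0L(\eta,\dot\eta)\,dr\geq\phi_p(x,t)-\phi_p(y,0)
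\geq p\cdot(x-y)-t\ol H(p)-C_1.
\]
Add $g(y)$, maximize over $p\in B$, and take the infimum over $\eta$. By
\eqref{oc} for $u^1$, the result is $u^1(x,t)\geq U(x,t)-C_1$.
\end{proof}

For the upper bound, fix $\del>0$. The next lemma says that an approximate
backward characteristic of $v_p$ can be followed from any point and stopped at
any time, with a bounded error.

\begin{lem}\label{lem:move}
For each $p\in B$ there are a continuous curve $\xi_p:[0,t]\to\R^n$ with
$\xi_p(0)=0$ and an open neighborhood $O_p$ of $p$ such that
\begin{equation}\label{move}
u^1(z,s+\tau)\leq u^1(z-\xi_p(\tau),s)
+\tilde p\cdot\xi_p(\tau)-\tau\ol H(\tilde p)+2(C_1+\del)
\end{equation}
for all $\tilde p\in O_p$, $z\in\R^n$, $s\geq0$ and $\tau\in[0,t]$.
\end{lem}

\begin{proof}
By \eqref{oc} for $\phi_p$, there is $\eta\in\AC([-t,0])$ with $\eta(0)=0$ and
\[
\phi_p(\eta(-t),0)+\int_{-t}^0L(\eta,\dot\eta)\,dr\leq\phi_p(0,t)+\del.
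\]
For $\tau\in[0,t]$, the same formula gives
\[
\phi_p(\eta(-t),0)+\int_{-t}^{-\tau}L(\eta,\dot\eta)\,dr
\geq\phi_p(\eta(-\tau),t-\tau).
\]
Set $\xi_p(\tau)=-\eta(-\tau)$. Subtracting and using \eqref{osc}, we find
\begin{equation}\label{cost}
\int_{-\tau}^0L(\eta,\dot\eta)\,dr
\leq p\cdot\xi_p(\tau)-\tau\ol H(p)+C_1+\del.
\end{equation}
Given $z$, pick $k\in\Z^n$ with $|k-z|\leq\sqrt n/2$. By periodicity, $k+\eta$
has the same action as $\eta$, so \eqref{oc} for $u^1$ yields
\[
u^1(k,s+\tau)\leq u^1(k-\xi_p(\tau),s)+\int_{-\tau}^0L(\eta,\dot\eta)\,dr.
\]
By \eqref{lip}, replacing $k$ by $z$ changes each side by at most $C_1/2$.
Together with \eqref{cost}, this proves \eqref{move} for all $\tilde p$ in the
open set
\[
O_p=\Big\{\tilde p\in\R^n\,:\,
|\tilde p-p|\max_{[0,t]}|\xi_p|+t\,|\ol H(\tilde p)-\ol H(p)|<\del\Big\}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of upper bound \eqref{upper}]
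There are three steps.

\smallskip

\noindent{\bf Step 1. A partition of unity.}
The sets $O_p$ cover the compact ball $B$, so there is $\rho>0$ such that every
subset of $B$ of diameter at most $2\rho$ lies in one of them. Triangulate a
cube containing $B$ into simplices of diameter at most $\rho$. Let
$\lam_1,\dots,\lam_N$ be the hat functions of the vertices: $\lam_j$ is affine
on each simplex, equals $1$ at the $j$-th vertex, and vanishes at the others.
These functions are continuous and nonnegative, their sum is $1$, and \emph{at
most $n+1$ of them are nonzero at any point}. The set $\{\lam_j>0\}$ has
diameter at most $2\rho$, so we can choose $p_j\in B$ with
$B\cap\{\lam_j>0\}\subset O_{p_j}$.

\smallskip

\noindent{\bf Step 2. Sharing the time.}
Define a continuous map $X:B\to\R^n$ by
\[
X(p)=\sum_{j=1}^N\xi_{p_j}\big(t\lam_j(p)\big).
\]
Fix $p\in B$ and write $\tau_j=t\lam_j(p)$. Starting from $(z_0,s_0)=(x,t)$,
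put
\[
(z_j,s_j)=\big(z_{j-1}-\xi_{p_j}(\tau_j),\ s_{j-1}-\tau_j\big)
\qquad\text{for } 1\leq j\leq N.
\]
Then $s_j\geq 0$ and $(z_N,s_N)=(x-X(p),0)$. If $\tau_j=0$, then
$(z_j,s_j)=(z_{j-1},s_{j-1})$. For each of the remaining indices, of which
there are at most $n+1$, we have $p\in O_{p_j}$, and \eqref{move} reads
\[
u^1(z_{j-1},s_{j-1})\leq u^1(z_j,s_j)
+p\cdot\xi_{p_j}(\tau_j)-\tau_j\ol H(p)+2(C_1+\del).
\]
Summing, we obtain for every $p\in B$
\begin{equation}\label{key}
u^1(x,t)\leq g(x-X(p))+p\cdot X(p)-t\ol H(p)+2(n+1)(C_1+\del).
\end{equation}

\smallskip

\noindent{\bf Step 3. Choosing $p$.}
Let $y\in\R^n$ be arbitrary, let $F(p)=x-y-X(p)$, and let $\Pi$ be the nearest
point projection of $\R^n$ onto $B$. By Brouwer's theorem, the continuous map
$p\mapsto\Pi(p+F(p))$ of $B$ into itself has a fixed point $p$. As $p$ is the
point of $B$ nearest to $p+F(p)$, we have $(\tilde p-p)\cdot F(p)\leq0$ for all
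$\tilde p\in B$, that is, $K|F(p)|\leq p\cdot F(p)$. Therefore
\[
g(x-X(p))=g(y+F(p))\leq g(y)+K|F(p)|\leq g(y)+p\cdot(x-y-X(p)).
\]
When this is inserted in \eqref{key}, the terms $p\cdot X(p)$ cancel, and
\[
u^1(x,t)\leq g(y)+p\cdot(x-y)-t\ol H(p)+2(n+1)(C_1+\del).
\]
Bound the right side by its maximum over $p\in B$, take the infimum over $y$,
and let $\del\to0$. We conclude that $u^1(x,t)\leq U(x,t)+2(n+1)C_1$.
\end{proof}

\begin{rem}
The number $N$ and the modulus of continuity of $X$ depend on $t$ and $\del$,
and we have no control over them. Neither enters the estimate: Brouwer's
theorem asks only for continuity, and the error in \eqref{key} counts only the
weights that are nonzero at one point. This is why the constant is uniform in
time and involves no regularity of $H$ or $\ol H$.
\end{rem}

\end{document}
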